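\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Og}{\mathcal{O}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm m}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\loc}{\mathrm{ll}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}
\title{The defect of additivity of the base change conductor}
\author{Claude}
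\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Overkamp and Suzuki proved that the base change conductor is additive in an exact sequence $0\to T\to B\to A\to 0$ of semiabelian varieties if $T$ is a torus, and that it is not additive in general. We bound the defect of additivity for every exact sequence, by a quantity which vanishes when $T$ is a torus. For sequences which stay exact on semiabelian models, the bound is best possible. We show that additivity holds for all these sequences precisely when $T$ is potentially ordinary, and for all sequences precisely when $T$ is a torus. The proofs use a formula comparing the conductor of a $p$-divisible group with that of its dual, valid in both mixed and equal characteristic.
\end{abstract}
\tableofcontents

\section{Introduction}
Let $\Og_K$ be a complete discrete valuation ring with fraction field $K$, uniformiser $\pi$, and algebraically closed residue field $k$ of characteristic $p>0$. Given a semiabelian variety $B$ over $K$, pick a finite Galois extension $L/K$ over which it has semiabelian reduction. Write $\mathscr B$ and $\mathscr B_L$ for the N\'eron lft-models of $B$ and $B_L$. Chai's \emph{base change conductor} \cite{Chai} is
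$$c(B):=\frac1{[L:K]}\,\ell_{\Og_L}\bigl(\Lie\mathscr B_L/(\Lie\mathscr B\otimes_{\Og_K}\Og_L)\bigr).$$
To an exact sequence of semiabelian varieties
\begin{equation}\label{seq}
0\to T\to B\to A\to 0
\end{equation}
we attach its \emph{defect} $\delta:=c(B)-c(T)-c(A)$. Chai conjectured that $\delta=0$ when $T$ is a torus and $A$ is Abelian, and asked whether $\delta$ always vanishes. The following is known.
\begin{itemize}
\item If $T$ is a torus, then $\delta=0$, by Overkamp--Suzuki \cite[Theorem 1.1(i)]{OS}. Special cases had been obtained by Chai \cite{Chai}, Cluckers--Loeser--Nicaise \cite{CLN}, Halle--Nicaise \cite{HN} and Overkamp \cite{Ov}. Overkamp--Vanni \cite{OV} prove an analogue for the tame base change conductor.
\item If $B$ has potentially ordinary reduction, then $\delta=0$ by the formula of Chai--Kappen \cite{CK}.
\item There are sequences with $\delta\neq0$ \cite[Theorem 1.1(ii)]{OS}.
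\end{itemize}
This leaves two questions: how large can $\delta$ be, and for which $T$ does it always vanish? Suppose that all three terms of \eqref{seq} have semiabelian reduction over $L$. We shall use three integers.
\begin{itemize}
\item $\nu(B)$ is the dimension minus the $p$-rank of the Abelian quotient of $\mathscr B^0_{L,k}$. We call $B$ \emph{potentially ordinary} if $\nu(B)=0$.
\item $h$ is the dimension of the middle cohomology of $\Lie\mathscr T_{L,k}\to\Lie\mathscr B_{L,k}\to\Lie\mathscr A_{L,k}$. It vanishes exactly when $0\to\Lie\mathscr T_L\to\Lie\mathscr B_L\to\Lie\mathscr A_L\to0$ is exact.
\item $w:=\lfloor v_K(\D_{L/K})\rfloor$, where $\D_{L/K}$ is the different. It vanishes exactly when $L/K$ is tame.
\end{itemize}

\begin{theorem}\label{A}
There is a constant $C$, depending only on the degree and the valuation of the different of $L/K$, such that every sequence \eqref{seq} with semiabelian reduction over $L$ satisfies
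$$-Ch\;\le\;\delta\;\le\;\min\{\nu(T),\nu(A)\}\cdot w+Ch .$$
If $h=0$, then $\delta$ is an integer and
$$0\le\delta\le\min\{\nu(T),\nu(A)\}\cdot w .$$
The last bound is attained over $k(\!(t)\!)$ for any prescribed positive values of $\min\{\nu(T),\nu(A)\}$ and $w$, as soon as $p>2w$.
\end{theorem}

If $T$ is a torus, then $\nu(T)=0$ and $h=0$ \cite[Remark 4.8(a)]{Chai}, so this contains \cite[Theorem 1.1(i)]{OS}. It also gives additivity whenever $h=0$ and just one of $T$ and $A$ is potentially ordinary. The second question has a complete answer.

\begin{theorem}\label{B}
Let $T$ be a semiabelian variety over $K$, and consider the sequences \eqref{seq} over $K$ with first term $T$.
\begin{enumerate}
\item[(i)] All those with $h=0$ have $\delta=0$ if and only if $T$ is potentially ordinary. Otherwise $\delta$ is unbounded on them.
\item[(ii)] All of them have $\delta=0$ if and only if $T$ is a torus.
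\end{enumerate}
\end{theorem}

Theorem \ref{A} is proved in Section \ref{addsec} and Subsection \ref{sharpsub}, and Theorem \ref{B} in Subsections \ref{consI} and \ref{consII}. Applied to an ordinary elliptic curve, Theorem \ref{B}(ii) shows that the term $Ch$ cannot be omitted. Taking powers of the resulting sequence shows that it must grow linearly in $h$. We do not determine the best value of $C$.

Both theorems use an invariant which is additive without restriction. Let $G$ be a $p$-divisible group over $\Og_L$ with a semilinear action of $\Gamma:=\Gal(L/K)$. We shall define a conductor $c(G)$, which equals $c(B)$ if $G$ is the formal group of $\mathscr B_L$. The group $\Gamma$ acts on the covariant rational Dieudonn\'e module $D=\bigoplus_\lambda D_\lambda$ of $G_k$. Here $D_\lambda$ belongs to the isoclinic part with $\dim/\mathrm{height}=\lambda$. For $x\in\Z_{(p)}/\Z$, let $\chi_x$ be the tame character with $\chi_x(\sigma)\equiv\pi^x/\sigma(\pi^x)$, and let $m_x$ be its multiplicity in $D$. Let $\{x\}\in[0,1)$ represent $x$, and put $(\!(x)\!):=\{x\}-\frac12$ for $x\ne0$ and $(\!(0)\!):=0$.

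\begin{theorem}\label{C}
If $G^\vee$ is the Cartier dual of $G$ and $a(-)$ denotes the Artin conductor, then
$$c(G)-c(G^\vee)=\sum_\lambda\bigl(\lambda-\tfrac12\bigr)\,a(D_\lambda)+\sum_x m_x\,(\!(x)\!).$$
In particular, $c(G)-c(G^\vee)$ is additive in all short exact sequences.
\end{theorem}

For multiplicative $G$, this is the formula of Chai--Kappen \cite{CK}, which extends that of Chai, Yu and de Shalit \cite{CY}. Its shape resembles the conjecture $C_{EP}$ of Fontaine and Perrin-Riou \cite{FPR} on Tamagawa numbers over $p$-adic fields, which plays no role here. The main external input is the following theorem of Overkamp--Suzuki \cite[Theorem 1.2]{OS}, due to Chai \cite[Theorem 6.7]{Chai} in characteristic $0$:
\begin{equation}\label{dual}
c(A)=c(A^\vee)\quad\text{for every Abelian variety $A$ over $K$.}
\end{equation}

Several of our methods have precedents. The definition of $c(G)$ is modelled on de Shalit's recipe in the appendix to \cite{CY}, as used in \cite{CK}. Congruence properties of the conductor go back to \cite{CY,Chai}, and the interpretation of $\delta$ by dimensions of cokernels to \cite{OS}. As in \cite{CK}, we pass to direct factors and use Artin's induction theorem. We combine the latter with Tate's observation \cite{Tate} that finite extensions become almost unramified high up in a ramified tower, and with Deligne's comparison of local fields \cite{Del}. The expansion of the norm in Section \ref{exsec} is Hazewinkel's \cite{Haz}. For supersingular elliptic curves in characteristic $p$, related estimates for local cohomology groups are given in \cite{TTT}.

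Our assumptions on $K$ remain in force throughout. Theorem \ref{A} extends to Henselian rings with perfect residue field by passing to the completed strict Henselisation \cite[10.1, Proposition 3]{BLR}.

\section{Conductors of formal groups}
We write $e:=[L:K]$, $\m$ for the maximal ideal of $\Og_L$, and $\D_{L/K}=\m^s$. Thus $\Tr\Og_L=\pi^w\Og_K$ and $ew\le s$. Algebraic groups over $k$ are commutative, taken up to perfection, and identified with their groups of $k$-points. Through the Greenberg functor, an $\Og_K$-module of finite length is such a group, and its dimension is its length.

\subsection{Approximate fixed points}
Fix $\theta\in\Og_L$ with $\Tr\theta=\pi^w$. Every finite free $\Og_L$-module $M$ with semilinear $\Gamma$-action satisfies
\begin{equation}\label{lin}
\pi^wM^\Gamma\subseteq\Tr M,\qquad \m^sM\subseteq\Og_LM^\Gamma .
\end{equation}
Indeed, $\pi^wy=\Tr(\theta y)$ for $y\in M^\Gamma$. Moreover $y=\sum b_i^*\Tr(b_iy)$ for $y\in M$, where $(b_i)$ is an $\Og_K$-basis of $\Og_L$ and $(b_i^*)$ is the dual basis of $\m^{-s}$.

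A \emph{formal $\Gamma$-group} is a commutative formal Lie group $F$ over $\Og_L$ with a semilinear action of $\Gamma$. Put $\f:=\Lie F$ and $F_n:=F(\m^n)$, and let $N:=\sum_{\sigma\in\Gamma}\sigma$. The quotients $F_n/F_m$ are unipotent algebraic groups with $\Gamma$-action, and canonically
\begin{equation}\label{range}
F_n/F_m=\m^n\f/\m^m\f\qquad(1\le n\le m\le 2n).
\end{equation}

\begin{lemma}\label{approx}
Let $m>2s$.
\begin{enumerate}
\item[(i)] If $x\in F_1$ is fixed by $\Gamma$ modulo $F_m$, then $x\in F_1^\Gamma+F_{m-s}$.
\item[(ii)] We have $F_m^\Gamma\subseteq NF_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \eqref{range}, $\sigma x-x$ defines a cocycle with values in $\m^m\f/\m^{2m}\f$. Lift its values to $a_\sigma\in\m^m\f$, and put $b:=\pi^{-w}\sum_\tau\tau(\theta)a_\tau\in\m^{m-s}\f$. Then $a_\sigma\equiv b-\sigma b$ modulo $\m^{2m-s}\f$. Adding to $x$ a lift of $b\in F_{m-s}/F_{2m-2s}$ gives a point fixed modulo $F_{2m-2s}$. Since $2m-2s>m$, we can iterate, and the process converges.

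(ii) Represent $y\in F_m^\Gamma$ modulo $F_{2m}$ by $\tilde y\in\m^m\f$. Then $\Tr(\pi^{-w}\theta\tilde y)\equiv\tilde y$ modulo $\m^{2m-s}\f$. Hence $y-Nx\in F^\Gamma_{2m-2s}$ for some $x\in F_{m-s}$, and we iterate again.
\end{proof}

Let $\Lambda_n:=(\m^n\f)^\Gamma$, and let $X_n$ be the image of $F_1^\Gamma$ in $F_1/F_n$. The Lemma shows that
\begin{equation}\label{Xn}
X_n=\operatorname{im}\bigl((F_1/F_m)^\Gamma\to F_1/F_n\bigr)\qquad(n>s,\ m\ge n+s),
\end{equation}
so $X_n$ is an algebraic group. The Lemma also applies to the additive formal group with Lie algebra $\f$. It follows that
\begin{equation}\label{layers}
F_n^\Gamma/F_m^\Gamma=\Lambda_n/\Lambda_m\qquad(s<n\le m\le2n-s),
\end{equation}
since both sides are the image of $(F_n/F_{m+s})^\Gamma$ in $F_n/F_m$.

\subsection{The conductor}
For an $\Og_K$-lattice $\Lambda\subseteq\f^\Gamma$, put $\cov\Lambda:=\frac1e\ell_{\Og_L}(\f/\Og_L\Lambda)$. By \eqref{layers} with $m=n+1$, the number
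$$c^+(F):=\cov\Lambda_n-\dim X_n$$
does not depend on $n>s$.

A \emph{$p$-divisible $\Gamma$-group} is a $p$-divisible group over $\Og_L$ with a semilinear $\Gamma$-action. We identify its connected part $G^0$ with a formal $\Gamma$-group \cite{Tate}.

\begin{definition}
The \emph{conductor} of a $p$-divisible $\Gamma$-group $G$ is $c(G):=c^+(G^0)-d_0(G)$. Here $d_0(G):=\sum_\lambda\lambda\dim D_\lambda^\Gamma$ is the dimension of the largest $p$-divisible subgroup of $G_k$ on which $\Gamma$ acts trivially.
\end{definition}

This number is additive in products. It does not change when $L$ is enlarged, since $F_1^\Gamma$, $F_n^\Gamma$ and $\Lambda_n$ are unchanged once $n$ is rescaled. We write $c_K$ when the base field matters.

\begin{proposition}\label{basic}
\begin{enumerate}
\item[(i)] Let $H=\Gal(L/K')\subseteq\Gamma$, and let $\Ind G'=\prod_{\sigma\in\Gamma/H}\sigma_*G'$ be induced from a $p$-divisible $H$-group $G'$. Then
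$$c_K(\Ind G')=c_{K'}(G')+\tfrac12\dim G'\cdot v_K(\operatorname{disc}_{K'/K}).$$
\item[(ii)] The number $c^+(F)$ is determined by $s$, $\Gamma$, the ring $\Og_L/\m^{3s+1}$, and the reduction of $F$ to this ring, both taken with their $\Gamma$-actions.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) The objects $X_n$, $\Lambda_n$ and $d_0$ are the same for $G'$ and $\Ind G'$. The map which computes $\cov_K\Lambda_n$ factors as
$$\Og_L\otimes_{\Og_K}\Lambda_n\to\prod_\sigma\Og_L\otimes_{\sigma,\Og_{K'}}\Lambda_n\to\prod_\sigma\sigma_*\Lie G'.$$
The two cokernels have lengths $\frac12\dim G'\cdot v_L(\operatorname{disc}_{K'/K})$ and $e\cov_{K'}\Lambda_n$.

(ii) Take $n=s+1$. The group $X_n$ is determined by \eqref{Xn}. By \eqref{lin}, the module $\Og_L\Lambda_n$ contains $\m^{2s+1}\f$. By Lemma \ref{approx}, the image of $\Lambda_n$ in $\f/\m^{2s+1}\f$ is that of $(\m^n\f/\m^{3s+1}\f)^\Gamma$.
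\end{proof}

\begin{proposition}\label{compare}
If $B$ has semiabelian reduction over $L$ and $\widehat B$ is the formal group of $\mathscr B_L$, then $c(B)=c(\widehat B)$.
\end{proposition}
\begin{proof}
Let $F=\widehat B$ and $d=\dim B$. For large $n$, we compute in two ways the dimension of the image $I$ of
$$\mathscr B^0(\Og_K/\pi^n)\to\mathscr B_L^0(\Og_L/\pi^n).$$
The kernel of $\mathscr B^0\times\Og_L\to\mathscr B^0_L$ is of finite type with trivial generic fibre. So the ideal of its zero section is killed by some $\pi^j$, and we may assume that $\pi^j\f^\Gamma\subseteq\Lie\mathscr B$. Any point killed by the displayed map is then trivial modulo $\pi^{n-j}$. For $n\ge2j$, the kernel of that map is therefore $\Lambda_{en}/\pi^n\Lie\mathscr B$, which has length $dn+c(B)-\cov\Lambda_{en}$. The source has dimension $dn$, so
$$\dim I=\cov\Lambda_{en}-c(B).$$

On the other hand, $B(K)/\mathscr B^0(\Og_K)$ is finitely generated \cite[Proposition 3.5]{HN}. Hence $I\cap(F_1/F_{en})$ is an algebraic subgroup of $X_{en}$ with finitely generated, and so finite, quotient. The norm $\Res_{\Og_L/\Og_K}\mathscr B^0_L\to\mathscr B$ lands in $\mathscr B^0$ by connectedness. So the image of $I$ in the semiabelian variety $\mathscr B^0_{L,k}$ lies between the image of $N$ and the $\Gamma$-invariants. Both have dimension $d_0(\widehat B)$. Thus $\dim I=\dim X_{en}+d_0(\widehat B)$.
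\end{proof}

\subsection{The cokernel of the norm}
By Lemma \ref{approx}(ii), $F_1^\Gamma/NF_1=X_n/N(F_1/F_n)$ for $n>2s$. Let $\kappa(F)$ be the dimension of this group.

\begin{proposition}\label{norm}
We have $\kappa(F)\le w\dim F$.
\end{proposition}
\begin{proof}
We degenerate $F$ to its Lie algebra. Choose coordinates on $F$. For $u\in k$ with Teichm\"uller lift $[u]\in\Og_K$, multiply the terms of degree $j$ in the group law, and in the series giving the $\Gamma$-action, by $[u]^{j-1}$. The resulting formal $\Gamma$-group $F^{(u)}$ is isomorphic to $F$ for $u\ne0$, and is the additive group with Lie algebra $\f$ for $u=0$. For fixed $m$, the groups $F^{(u)}_1/F^{(u)}_m$ form a perfect group scheme over the affine line. The fibre dimensions of its subgroup schemes $(-)^\Gamma$ and $\ker N$ are upper semicontinuous. For $n>2s$, this gives
$$\dim(F_1/F_{n+s})^\Gamma\le\ell\bigl((\m\f/\m^{n+s}\f)^\Gamma\bigr),\qquad \dim N(F_1/F_n)\ge\ell\bigl(\Tr(\m\f/\m^n\f)\bigr).$$
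The kernel of the surjection $(F_1/F_{n+s})^\Gamma\to X_n$ is $(\m^n\f/\m^{n+s}\f)^\Gamma$, for $F$ as well as for $F^{(0)}$. So the first inequality says that $\dim X_n\le\ell(\Lambda_1/\Lambda_n)$. Hence $\kappa(F)\le\ell(\Lambda_1/\Tr(\m\f))$, and \eqref{lin} finishes the proof.
\end{proof}

\subsection{Complexes of formal groups}
Let $F^\bullet=[F'\overset{i}{\to}F\overset{\phi}{\to}F'']$ be a complex of formal $\Gamma$-groups in degrees $1,2,3$, with $\dim F=\dim F'+\dim F''$. Put $h:=\dim_kH^2(\f^\bullet/\m\f^\bullet)$. The dimensions of $H^1$ and $H^3$ of the same complex add up to $h$. We write $O(h)$ for a number of absolute value at most $Ch$, with $C$ depending only on $e$ and $s$. Such a number is zero if $h=0$.

\begin{proposition}\label{complex}
Let $n:=(e+1)s+1$ and $\Delta:=\coker(X_n\to X_n'')$. Then:
\begin{enumerate}
\item[(i)] $c^+(F)-c^+(F')-c^+(F'')=\dim\Delta+O(h)$;
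\item[(ii)] $\dim\Delta\le\kappa(F'')+O(h)$;
\item[(iii)] $\dim\Delta=O(h)$ if $F'$ is induced from the trivial subgroup.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $m:=n+es$, so that $\Lambda_m=\pi^s\Lambda_n$ and \eqref{layers} applies. Call an algebraic group \emph{small} if its dimension is $O(h)$. The complexes $Y^\bullet:=F_1^\bullet/F_m^\bullet$ and $F_1^\bullet/F_n^\bullet$ are filtered by fewer than $m$ copies of $\f^\bullet/\m\f^\bullet$. Their cohomology groups are therefore small.

The image of $N(F''_1/F''_n)$ in $\Delta$ is a quotient of $H^3(F_1^\bullet/F_n^\bullet)$, which proves (ii). In case (iii), the $\Gamma$-module $Y^1$ is induced, and $Y^1\to\ker(Y^2\to Y^3)$ has small kernel and cokernel. So $H^1(\Gamma,\ker(Y^2\to Y^3))$ is small, and hence so is $\coker((Y^2)^\Gamma\to(Y^3)^\Gamma)$. The latter surjects onto $\Delta$ by \eqref{Xn}.

We turn to (i). The group $H^1(X_n^\bullet)$ is small and $H^3(X_n^\bullet)=\Delta$. It therefore suffices to prove the two equalities
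\begin{align}
\dim H^2(X_n^\bullet)&=\ell\bigl(H^3(\Lambda_n^\bullet)/\pi^s\bigr)+O(h),\label{e1}\\
\cov\Lambda_n-\cov\Lambda_n'-\cov\Lambda_n''&=\ell\bigl(H^3(\Lambda_n^\bullet)/\pi^s\bigr)+O(h).\label{e2}
\end{align}
By \eqref{layers}, there is an exact sequence
$$H^2(X_m^\bullet)\overset{\alpha}{\to}H^2(X_n^\bullet)\to H^3(\Lambda_n^\bullet)/\pi^s\overset{\beta}{\to}H^3(X_m^\bullet).$$
Since $(F''_n)^\Gamma\subseteq NF_1''$, the image of $\beta$ is a subquotient of $H^3(Y^\bullet)$, so it is small. Let $Z:=\ker(X_m\to X_m'')$, and let $Z'\subseteq Y^1$ be its preimage under $i$. Then $Z/i(Z')$ is small. For $x\in Z'$, the elements $\sigma x-x$ lie in $H^1(Y^\bullet)$, so $Z'/(Z')^\Gamma$ is small too. By \eqref{Xn}, $\alpha$ kills the classes of elements of $i((Z')^\Gamma)$. Thus the image of $\alpha$ is small, and \eqref{e1} follows.

For \eqref{e2}, put $M^\bullet:=\m^n\f^\bullet$, and define $Q^\bullet$ by the exact sequence
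$$0\to\Og_L\otimes\Lambda_n^\bullet\to M^\bullet\to Q^\bullet\to0 .$$
By \eqref{lin}, $\pi^s$ kills $Q^\bullet$. The left side of \eqref{e2} is $\frac1e\sum_j(-1)^j\ell(H^j(Q^\bullet))$. The complex $M^\bullet$ is quasi-isomorphic to a complex of free modules of rank at most $h$, so each $H^j(M^\bullet)$ has $O(h)$ generators. The same holds for $H^2(\Lambda_n^\bullet)$, which is an extension of a submodule of $H^2(M^\bullet)$ by a submodule of $H^1(\Gamma,H^1(M^\bullet))$. The long exact sequence now shows that $H^1(Q^\bullet)$ and $H^3(Q^\bullet)$ have length $O(h)$. It also shows that $\ell(H^2(Q^\bullet))=\ell(U)+O(h)$, where $U$ is the kernel of
$$W:=\Og_L\otimes H^3(\Lambda_n^\bullet)\to H^3(M^\bullet).$$
The module $U$ is killed by $\pi^s$, and $W/U$ has $O(h)$ generators. So the exact sequence
$$(W/U)[\pi^s]\to U\to W/\pi^s\to(W/U)/\pi^s\to0$$
gives $\ell(U)=\ell(W/\pi^s)+O(h)$. This proves \eqref{e2}.
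\end{proof}

\section{Duality and isogeny}
In this section we prove Theorem \ref{C}. Put $\epsilon(G):=c(G)-c(G^\vee)$. For a $\Z_p[\Gamma]$-lattice $M$, we give $G\otimes M$ the diagonal action. Thus $G\otimes\Z[\Gamma/H]$ is induced from the restriction of $G$ to $H$.

\subsection{Invariance under isogeny}
\begin{lemma}\label{factor}
Every $p$-divisible $\Gamma$-group $G$ is a direct factor of $\mathscr A_L[p^\infty]$ for some Abelian variety $A$ over $K$ with good reduction over $L$.
\end{lemma}
\begin{proof}
Put $X:=G\times G^\vee$, and forget the action for the moment. The Newton polygon of $X_k$ is symmetric. By the theorem of Honda and Serre solving Manin's problem \cite{Tate2}, $X_k$ is isogenous to $A_0[p^\infty]$ for an Abelian variety $A_0$ over $k$. Choose a polarisation $\mu$ of $A_0$ and an integer $j>0$ with $-j=u^2$ for some $u\in\Z_p^\times$. For the polarisation $\mu\times j\mu$ of $A_0^2$, the graphs of $u$ and $-u$ are complementary isotropic sub-isocrystals. So there is an Abelian variety isogenous to $A_0^2$ whose $p$-divisible group is $X_k\times X_k^\vee$, with a polarisation inducing a multiple of the standard alternating pairing. This pairing lifts to $X\times X^\vee$. The Serre--Tate theorem \cite[1.2.1]{Katz} and Grothendieck's existence theorem now give an Abelian scheme $\mathscr E$ over $\Og_L$ with $\mathscr E[p^\infty]=X\times X^\vee$.

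The Weil restriction to $K$ of its generic fibre has good reduction over $L$. The associated $p$-divisible $\Gamma$-group has $G\otimes\Z[\Gamma]$ as a direct factor, so it admits an equivariant isogeny to a product $G\times G''$. The generic fibre of the kernel descends to $K$, and we let $A$ be the quotient by it.
\end{proof}

\begin{proposition}\label{isog}
If $G\to G'$ is an isogeny of $p$-divisible $\Gamma$-groups, then $\epsilon(G)=\epsilon(G')$.
\end{proposition}
\begin{proof}
Choose $A$ with $\mathscr A_L[p^\infty]=G\times G''$. Dividing $A$ by the kernel of the isogeny gives an Abelian variety with $p$-divisible $\Gamma$-group $G'\times G''$. By \eqref{dual} and Proposition \ref{compare}, both $\epsilon(G)$ and $\epsilon(G')$ equal $-\epsilon(G'')$.
\end{proof}

\subsection{Tame and constant groups}
Let $R(G)$ be the right side of the formula in Theorem \ref{C}, and put $\eta_K(G):=\epsilon(G)-R(G)$. This number is additive in products, invariant under isogeny, and unchanged when $L$ is enlarged. Frobenius commutes with $\Gamma$ on $D$, so $m_{px}=m_x$.

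\begin{lemma}\label{ind}
\begin{enumerate}
\item[(i)] In the situation of Proposition \ref{basic}(i), we have $\eta_K(\Ind G')=\eta_{K'}(G')$.
\item[(ii)] If $L/K$ is tame, then $\eta_K(G)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Induction increases $\epsilon$ by $\frac12(\dim G'-\dim G'^\vee)\,v_K(\operatorname{disc}_{K'/K})$. By the induction formula for Artin conductors \cite[VI, \S2]{Serre}, it increases the first sum in $R$ by the same amount. For the second sum, write $[K':K]=p^jq$ with $p\nmid q$. Let $m'_y$ be the multiplicities attached to $G'$ over $K'$. Frobenius reciprocity gives $m_x=m'_{p^jqx}=m'_{qx}$. Since $\sum_{qx=y}(\!(x)\!)=(\!(y)\!)$, the second sum is unchanged.

(ii) Taking invariants is now exact, so $\dim X_n=\ell(\Lambda_1/\Lambda_n)$ and $c^+=\cov\Lambda_1$. Choose a basis of $\f$ consisting of eigenvectors. A vector with character $\chi_x$ contributes $\{x\}$ to $\cov\Lambda_1$ if $x\ne0$, and contributes $1$ if $x=0$. Summing over the characters of $\Lie G_k$, we get
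$$c(G)=\sum\{x\}=\sum(\!(x)\!)+\tfrac12(\dim G-d_0(G)).$$
By the Hodge filtration, the characters of $D$ are those of $\Lie G_k$ together with the inverses of those of $\Lie G_k^\vee$. The Frobenius twist involved is harmless, as $m_{px}=m_x$. Since $(\!(-x)\!)=-(\!(x)\!)$, we obtain
$$\epsilon(G)=\sum_xm_x(\!(x)\!)+\tfrac12\sum_\lambda\bigl(\lambda-(1-\lambda)\bigr)\dim(D_\lambda/D_\lambda^\Gamma)=R(G).\qedhere$$
\end{proof}

\begin{lemma}\label{const}
Suppose that $K$ has characteristic $p$, that $\Gamma$ is cyclic, and that $G=G_k\times_k\Og_L$ with the diagonal action. Then $\eta_K(G)=0$.
\end{lemma}
\begin{proof}
For such $G$, the number $\eta_K(G)$ depends only on the isocrystal $D$ with its $\Gamma$-action, and does so additively. By the Dieudonn\'e--Manin classification, a multiple of $D_\lambda$ is isomorphic to $S_\lambda\otimes_{\Q_p}\rho$. Here $S_\lambda$ is the simple isocrystal of that slope with trivial action, and $\rho=\mathrm{Hom}(S_\lambda,D_\lambda)$.

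Write $\Gamma=P\times P'$, where $P$ is the $p$-Sylow subgroup. An irreducible $\Q_p[\Gamma]$-module has the form $\Q_p(\mu_{p^j})\otimes\rho'$, with $\rho'$ a representation of $P'$. The $P$-module $\Q_p(\mu_{p^j})$ is a difference of permutation modules. So $\rho$ is an integral combination of modules $\Ind_{P_1\times P'}^\Gamma\rho'$, with $P_1\subseteq P$ acting trivially on $\rho'$. The constant $(P_1\times P')$-group attached to $S_\lambda\otimes\rho'$ descends to $L^{P_1}$, which is tame over $L^{P_1\times P'}$. The claim follows from the two parts of Lemma \ref{ind}.
\end{proof}

\subsection{Reduction to the constant case}
\begin{lemma}\label{deep}
For every $\varepsilon>0$, there is a finite Galois extension $M/K$ containing $L$ with the following property. If $K'$ is the fixed field of a cyclic subgroup of $\Gal(M/K)$, then $v_K(\D_{LK'/K'})<\varepsilon$.
\end{lemma}
\begin{proof}
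As $k$ is algebraically closed, $H^2(K,\Z/p)=0$ and $H^1(K,\Z/p)$ is infinite. So for each $j$ there is an extension $K''/K$ with group $(\Z/p^j)^2$. Put $M:=LK''$. Given $K'$, let $K_1:=K'\cap K''$ and $H:=\Gal(K_1/K)$. This is a quotient of $(\Z/p^j)^2$ by a cyclic subgroup, so it contains an element of order $p^j$.

Fix an integer $u_0\ge1$ for which the upper ramification group $\Gamma^{u_0}$ is trivial. By the Hasse--Arf theorem, each $H^u/H^{u+1}$ with $u\in\Z_{\geq0}$ is killed by $p$. Thus $|H^{u_0}|\ge p^{j-u_0}$. The formula for the different in terms of ramification groups \cite[IV]{Serre} gives
$$v_K(\D_{LK_1/K_1})=\int_{-1}^\infty\Bigl(\frac1{|H^u|}-\frac1{|\Gal(LK_1/K)^u|}\Bigr)du\le(u_0+1)p^{u_0-j},$$
because the integrand vanishes for $u\ge u_0$. Finally, $\D_{LK'/K'}$ divides $\D_{LK_1/K_1}$, so any large $j$ will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
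Choose $M$ for $\varepsilon=1/(6e)$. By Artin's theorem, a multiple of the trivial representation of $\Gal(M/K)$ is an integral combination of permutation representations induced from cyclic subgroups. Tensor this relation with $G$. By Proposition \ref{isog} and Lemma \ref{ind}(i), it suffices to show that $\eta_{K'}(G\times\Og_{LK'})=0$ for each field $K'$ in Lemma \ref{deep}.

Now $G$ is equivariantly constant modulo $\m$, and $\m\subseteq\D_{LK'/K'}^6$. After renaming, we may thus assume that $\Gamma$ is cyclic and non-trivial, and that $\Og_L/\m^{6s}$ is a $k$-algebra over which $G$ is equivariantly isomorphic to the base change of $G_k$.

Since $e\le s+1\le2s$, there is a multiple $n=ej$ of $e$ with $4s<n\le6s$. Then $j\ge2$ and $\Og_K/\pi^j\cong k[t]/t^j$. Write $\Og_L=\Og_K[x]/(f)$ with $f$ Eisenstein. Lift $f$ modulo $\pi^j$ to an Eisenstein polynomial $f^\flat$ over $k[\![t]\!]$. It defines an extension $L^\flat$ of $K^\flat:=k(\!(t)\!)$ with $\Og_{L^\flat}/\m_\flat^n=\Og_L/\m^n$.

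The conjugates $\sigma x$ are roots of $f^\flat$ modulo $\m_\flat^n$, and the derivative has valuation $s$ at each of them. By Hensel's lemma, they are congruent modulo $\m_\flat^{n-s}$ to true roots. These are distinct, since $v_L(\sigma x-x)\le s$ for $\sigma\ne1$. Hence $L^\flat/K^\flat$ is Galois with group $\Gamma$, and $\Og_{L^\flat}/\m_\flat^{n-s}=\Og_L/\m^{n-s}$ equivariantly. In particular, the two extensions have the same ramification groups, the same $s$, and the same tame characters.

Put $G^\flat:=G_k\times_k\Og_{L^\flat}$, so that $R(G^\flat)=R(G)$. As $n-s\ge3s+1$, Proposition \ref{basic}(ii) applies to $G$ and to $G^\vee$, and gives $\epsilon(G^\flat)=\epsilon(G)$. Lemma \ref{const} completes the proof.
\end{proof}

Let $G^{\mathrm m}\subseteq G^0$ be the multiplicative part of $G$, and let $G^\loc:=G^0/G^{\mathrm m}$ be its local-local part. For a three-term complex $S=[G'\to G\to G'']$, put $\delta(S):=c(G)-c(G')-c(G'')$.

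\begin{corollary}\label{ll}
We have $c(G)=c(G^\loc)+R(G^{\mathrm m})$. If the special fibre of $S$ is short exact up to isogeny, then $\delta(S)=\delta(S^\vee)=\delta(S^\loc)$.
\end{corollary}
\begin{proof}
The duals of $G^0$ and $G^\loc$ have the same connected part. Hence
$$c(G)-c(G^\loc)=\epsilon(G^0)-\epsilon(G^\loc)=R(G^{\mathrm m}).$$
The remaining claims follow because $R(G)$ and $R(G^{\mathrm m})$ are additive functions of $D$.
\end{proof}

\section{The defect of additivity}\label{addsec}
Let $G$ be a $p$-divisible $\Gamma$-group, and put $\kappa(G):=\kappa(G^0)$. Let $S_G$ be the short exact sequence defined by the augmentation $G\otimes\Z[\Gamma]\to G$. On invariant points, the augmentation is the norm $F_1\to F_1^\Gamma$, where $F=G^0$. So Proposition \ref{complex}(i) with $h=0$ gives $\delta(S_G)=\kappa(G)$. Corollary \ref{ll} and Proposition \ref{norm} then give
\begin{equation}\label{kappa}
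\kappa(G)=\kappa(G^\loc)\le w\dim G^\loc .
\end{equation}
The sequence defined by the diagonal $G\to G\otimes\Z[\Gamma]$ is dual to $S_{G^\vee}$. Therefore
\begin{equation}\label{cokappa}
\delta\bigl(G\to G\otimes\Z[\Gamma]\to(G\otimes\Z[\Gamma])/G\bigr)=\kappa(G^\vee).
\end{equation}

\begin{proof}[Proof of the inequalities in Theorem \ref{A}]
Let $l\ne p$ be a prime. The rational Tate module $V_l(\mathscr B^0_{L,k})$ is the space of invariants of $\Gal(K^{\mathrm{sep}}/L)$ in $V_l(B)$, so it is left exact in $B$. Counting dimensions, we see that
$$0\to\mathscr T^0_{L,k}\to\mathscr B^0_{L,k}\to\mathscr A^0_{L,k}\to0$$
is exact up to isogeny. In particular, $d_0$ is additive on $\widehat T\to\widehat B\to\widehat A$. By Propositions \ref{compare} and \ref{complex}(i),
$$\delta=\dim\Delta+O(h).$$
This proves the lower bound, and shows that $\delta$ is an integer if $h=0$. Since $\dim\widehat A^\loc=\nu(A)$, Proposition \ref{complex}(ii) and \eqref{kappa} give $\delta\le\nu(A)w+O(h)$.

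To obtain the bound involving $T$, put $J:=\widehat T\otimes\Z[\Gamma]$ and $\widetilde B:=(\widehat B\times J)/\widehat T$. Then
$$\delta=\delta(J\to\widetilde B\to\widehat A)+\delta(\widehat T\to J\to J/\widehat T)-\delta(\widehat B\to\widetilde B\to J/\widehat T).$$
If we forget the $\Gamma$-action, $\widehat T$ is a direct factor of $J$. So the first complex on the right has the same invariant $h$ as \eqref{seq}, and the other two are short exact. By Proposition \ref{complex}, the first defect is $O(h)$ and the third is non-negative. By \eqref{cokappa} and \eqref{kappa}, the second is at most $w\dim(\widehat T^\loc)^\vee$. Finally, $\dim(\widehat T^\loc)^\vee=\nu(T)$, because the Newton polygon of an Abelian variety is symmetric.
\end{proof}

\section{Examples}\label{exsec}
We first recall the expansion of the norm in degree $p$ (cf.\ \cite{Haz}). Let $F$ be a $d$-dimensional formal group law, and let $M'/M$ be a cyclic extension of degree $p$ such that $\Og_M$ contains its coefficients. The $F$-sum of $p$ points is given by power series which are invariant under cyclic permutation of the points. Sorting the monomials into orbits, we obtain
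\begin{equation}\label{haz}
N_Fx=V(N_{M'/M}x_1,\dots,N_{M'/M}x_d)+\Tr_{M'/M}(y),\qquad v(y)\ge v(x).
\end{equation}
Here $+$ is taken coordinatewise, $v$ of a vector is the least valuation of its entries, and $V$ is a tuple of power series without constant term which depends only on $F$. Setting the $p$ points equal shows that $[p](X)\equiv V(X_1^p,\dots,X_d^p)$ modulo $p$. So $V$ reduces to the Verschiebung of $F_k$.

\subsection{The bound is attained}\label{sharpsub}
Let $K=k(\!(t)\!)$, and let $m\ge1$ satisfy $2m<p$. Let $L_1/K$ be defined by $z^p-z=t^{-m}$, and put $L_2:=K(\sqrt t)$ and $L:=L_1L_2$. The different of $L/L_2$ has exponent $s'=(2m+1)(p-1)$. Hence $s=s'+p$ and $w=\lfloor s/2p\rfloor=m$.

Let $E$ be a supersingular elliptic curve over $k$, and let $A$ be the quadratic twist of $E_K$ by $L_2$. Take for \eqref{seq} the sequence defined by the trace $\Res_{L_1/K}A_{L_1}\to A$. It splits over $L$, so $h=0$, and $\min\{\nu(T),\nu(A)\}=1$.

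The group $\widehat A(\m)^\Gamma$ consists of the points of $\widehat E(\m_{L_2})$ on which $\Gal(L_2/K)$ acts by $-1$. By Proposition \ref{complex}(i), $\delta$ is the codimension in this group of the norms from $L_1$. We have $\Tr_{L/L_2}\m=\m_{L_2}^{\lfloor(s'+1)/p\rfloor}=\m_{L_2}^{2m}$. Also $V\in X^pk[\![X]\!]$, since $E$ is supersingular. By \eqref{haz}, all norms therefore lie in $\widehat E(\m_{L_2}^{2m})$. The $(-1)$-eigenspace of $\widehat E(\m_{L_2})/\widehat E(\m_{L_2}^{2m})$ has dimension $m$. Thus $\delta\ge m$, and so $\delta=w$. Taking powers of this sequence completes the proof of Theorem \ref{A}.

\subsection{Non-ordinary varieties: Construction I}\label{consI}
For a finite Galois extension $M/K$ containing $L$, let $\kappa_M$ be the invariant $\kappa$ computed for $M/K$.

\begin{proposition}\label{unbounded}
If $F$ is a non-zero local-local $p$-divisible $\Gamma$-group, then $\kappa_M(F)$ is unbounded as $M$ varies.
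\end{proposition}
\begin{proof}
In characteristic $0$, enlarge $L$ so that it contains $\mu_p$. Normalise $v$ by $v(L^\times)=\Z$. Choose a tower $L=M_0\subset M_1\subset\cdots$ of cyclic steps of degree $p$, such that $v(\Tr y)\ge v(y)+1$ in each step. In characteristic $0$, one can adjoin $p$-th roots of uniformisers. In characteristic $p$, one can use Artin--Schreier extensions with large different.

Since $F_k$ has no multiplicative part, its Verschiebung acts nilpotently on the Lie algebra. We may therefore choose coordinates in which the linear part of $V_i$ modulo $\m$ involves only the $X_j$ with $j<i$. Let $d=\dim F$ and $\gamma:=2^{1/d}$. Define the weighted valuation
$$\tilde v(x):=\min_i\gamma^{i-d}v(x_i),\qquad\text{so that}\quad\tfrac12v(x)\le\tilde v(x)\le v(x).$$
In each step of the tower, \eqref{haz} gives
$$\tilde v(N_Fx)\ge\min\{p\gamma\,\tilde v(x),\tfrac12\},\qquad v(N_Fx)\ge\min\{p\,v(x),\,v(x)+1\}.$$
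A point of $F(\m_{M_n})$ has $\tilde v\ge\frac12p^{-n}$. By the first inequality, its norm has $v\ge\frac12$ after $n':=\lceil n\log p/\log(p\gamma)\rceil$ steps. By the second, each of the remaining $n-n'$ steps increases $v$ by at least $\frac12$.

As $n-n'\to\infty$, for every $j$ there is an $n$ with $N_{M_n/L}F(\m_{M_n})\subseteq F_j$. Let $M$ be the Galois closure of $M_n$ over $K$. Then $N_{M/K}F(\m_M)\subseteq F_j^\Gamma$, so $\kappa_M(F)\ge\dim X_j$. This tends to infinity with $j$ by \eqref{layers}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(i)]
If $\nu(T)=0$, apply Theorem \ref{A}. Otherwise, consider the sequence
$$0\to T\to\Res_{M/K}T_M\to(\Res_{M/K}T_M)/T\to0 .$$
It splits over $M$, so $h=0$. By \eqref{cokappa} and \eqref{kappa}, its defect is $\kappa_M((\widehat T^\loc)^\vee)$. This is unbounded by Proposition \ref{unbounded}.
\end{proof}

\subsection{Ordinary varieties: Construction II}\label{consII}
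By Theorem \ref{A} and Theorem \ref{B}(i), the following result completes the proof of Theorem \ref{B}(ii).

\begin{proposition}
Let $T$ be potentially ordinary, with Abelian quotient of dimension $g>0$. Then there is a sequence \eqref{seq} over $K$ with $\delta\notin\Z$.
\end{proposition}
\begin{proof}
Put $P:=T[p]$ and $d:=\dim T$. The generic fibre of $\widehat T[p]$ descends to a multiplicative subgroup $P^0\subseteq P$ of order $p^d$. The quotient $\overline P:=P/P^0$ has order $p^g$. It is \'etale, because in characteristic $p$ the group $P^0$ is the kernel of Frobenius and $T$ is therefore ordinary.

Choose a finite Galois extension $K_1/K$ of degree greater than $g(p-1)$ over which $\overline P$ is constant, and whose uniformiser $\pi_1$ satisfies $\pi_1^{p-1}\mid p$. By \cite{OT}, there is a group scheme
$$\mathscr G=\operatorname{Spec}\Og_{K_1}[x]/(x^p-\pi_1^{p-1}x)$$
with generic fibre $\Z/p$. By Raynaud's theorem \cite[III, Theorem A.6]{Milne}, it embeds into an Abelian scheme $\mathscr E$. Let $E$ be the generic fibre of $\mathscr E^g$, and identify $\overline P_{K_1}$ with the generic fibre of $\mathscr G^g\subseteq\mathscr E^g$.

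Over $K^{\mathrm{sep}}$, push $P$ out along an embedding $P^0\cong\mu_p^d\subseteq\Gm^d$. This gives an extension of $\overline P$ by $\Gm^d$. Over that field, the restriction $\Ext^1(E,\Gm)\to\Ext^1(\overline P,\Gm)$ is, up to sign, the connecting map $E^\vee(K^{\mathrm{sep}})\to H^1(K^{\mathrm{sep}},\overline P{}^\vee)$ of the isogeny $(E/\overline P)^\vee\to E^\vee$. It is surjective, since torsors under an Abelian variety over $K^{\mathrm{sep}}$ are trivial. So over some finite Galois extension $K_2/K$ containing $K_1$, the group $P$ embeds into an extension $A_2$ of $E$ by $\Gm^d$, compatibly with the given embeddings of $P^0$ and $\overline P$.

Put $A':=\Res_{K_2/K}A_2$. This semiabelian variety contains $P$. Its maximal torus $T_0$ meets $P$ in $P^0$, and $A_1:=A'/T_0=\Res_{K_2/K}E_{K_2}$ contains $\overline P$. With $P$ embedded antidiagonally, we obtain the exact sequence
$$0\to T\to B:=(T\times A')/P\to A:=A'/P\to0 .$$

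Take $L\supseteq K_2$ so large that all these varieties have semiabelian reduction. An isogeny extends to a flat quasi-finite morphism of semiabelian models. So $\widehat B$ is the quotient of $\widehat T\times\widehat{A'}$ by the closure of the part of $P$ which lies in this formal group. That part is $P^0$, and its closure lies in the multiplicative group $\widehat T\times\widehat T_0$. Therefore $\widehat B^\loc=\widehat{A'}{}^\loc=\widehat A_1^\loc$. Since $A$ is an extension of $A_1/\overline P$ by a torus, these two varieties also have the same local-local part. Corollary \ref{ll} now gives
$$\delta=c(A_1)-c(A_1/\overline P)=\ell_K-\ell_L/e .$$
Here $\ell_K$ and $\ell_L$ are the lengths of the cokernels of the maps induced by $A_1\to A_1/\overline P$ on Lie algebras of N\'eron models over $\Og_K$ and $\Og_L$.

The N\'eron model of $A_1$ over $\Og_L$ is a product of conjugates of $\mathscr E^g$. All conjugates of $\mathscr G$ are isomorphic to $\mathscr G$, and every automorphism of $(\Z/p)^g$ extends to $\mathscr G^g$. So each factor induces the same model of $\overline P$, and the closure of $\overline P$ in the product is isomorphic to $\mathscr G^g$. Hence $\ell_L$ is the length of the conormal module of the zero section of $\mathscr G^g$ over $\Og_L$. Thus
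$$\ell_L/e=g(p-1)/[K_1:K],$$
which lies strictly between $0$ and $1$.
\end{proof}

\end{document}
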